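# A monotonicity proof of the sharp gradient estimate for the insulated conductivity problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Dong–Li–Yang gradient estimate between two nearly touching insulators in dimension $n\ge3$. The proof applies one differential inequality for the energy twice, and then the classical Schauder estimate once. It treats touching and separated inclusions together, allows Hölder coefficients, and reaches the endpoint exponent. We also show that the exponent is sharp for all principal curvatures, which removes the near-umbilical assumption from the earlier results for $n\ge4$.

## 1. Introduction

### The estimate

Let $n\ge3$, $0<\gamma<1$ and $0\le\varepsilon<1/4$. Write $x=(x',x_n)$ and $\mathbb S=\mathbb S^{n-2}$. Let $f,g\in C^{2,\gamma}(\{|x'|<R_0\})$ satisfy
$$
f(0)=g(0)=0,\qquad \nabla f(0)=\nabla g(0)=0,\qquad M:=D^2(f-g)(0)>0,
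$$
and $f>g$ for $x'\ne0$. The width of the gap is $w=\varepsilon+f-g$. Put
$$
\Omega_r(z)=\{x:\ |x'-z|<r,\ \ -\tfrac\varepsilon2+g(x')<x_n<\tfrac\varepsilon2+f(x')\},\qquad \Omega_r=\Omega_r(0).
$$
Let $A\in C^\gamma(\overline{\Omega}_{R_0})$ be a symmetric matrix field with $\sigma I\le A\le\sigma^{-1}I$ and $A(0)=I$. We study solutions $u\in H^1(\Omega_{R_0})$ of $\operatorname{div}(A\nabla u)=0$ with zero conormal derivative on the two graphs. That is,
$$
\int_{\Omega_{R_0}}A\nabla u\cdot\nabla\varphi=0\quad\text{for all }\varphi\in H^1(\Omega_{R_0})\text{ vanishing near }|x'|=R_0. \tag{1}
$$

For a positive smooth function $b$ on $\mathbb S$, let $\lambda(b)$ be the first nonzero eigenvalue of $-\operatorname{div}_{\mathbb S}(b\nabla_{\mathbb S}Y)=\lambda bY$. It is the best constant in
$$
\lambda(b)\,\min_{c\in\mathbb R}\int_{\mathbb S}b\,(\phi-c)^2\le\int_{\mathbb S}b\,|\nabla_{\mathbb S}\phi|^2. \tag{2}
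$$
It is unchanged when $b$ is multiplied by a positive constant, and it equals $n-2$ when $b$ is constant. Define $a$, $\lambda_1$ and $\alpha>0$ by
$$
a(\xi)=\tfrac12\,\xi^TM\xi,\qquad \lambda_1=\lambda(a),\qquad \alpha(\alpha+n-1)=\lambda_1 .
$$

Set $R=3R_0/4$. The hypotheses give a $\kappa>0$ with $f-g\ge\kappa|x'|^2$ for $|x'|\le R$. By *the data* we mean $n,R_0,\gamma,\sigma,\kappa$ and upper bounds for $\|A\|_{C^\gamma}$, $\|f\|_{C^{2,\gamma}}$ and $\|g\|_{C^{2,\gamma}}$.

The role of $\kappa$ away from the origin is only to exclude a second point of near contact. For relatively convex inclusions, as in [DLY2], one may replace it in the data by a lower bound for $M$. Indeed, Taylor's formula controls $f-g$ near the origin, and a convex $f-g$ increases along rays.

**Theorem 1.** *Every solution of (1) satisfies*
$$
|\nabla u(x)|\le C\,\|u\|_{L^2(\Omega_{R_0})}\,(\varepsilon+|x'|^2)^{\frac{\alpha-1}2}\qquad\text{for }x\in\Omega_{R_0/2},
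$$
*where $C$ depends only on the data, and in particular not on $\varepsilon\in[0,1/4)$.*

### Sharpness

Take $A=I$. Let $D_1,D_2\subset B_4$ be smooth convex domains, symmetric in each of $x_1,\dots,x_{n-1}$, whose facing boundaries are the two graphs above. Then $M$ is diagonal. Put $\widetilde\Omega=B_5\setminus\overline{D_1\cup D_2}$.

**Theorem 2.** *(a) For every $n\ge3$ and every positive definite diagonal $M$, there is an index $j$ such that some $\lambda_1$-eigenfunction is odd in $\xi_j$.*

*(b) For any such $j$, let $u\in H^1(\widetilde\Omega)$ be the harmonic function with $u=x_j$ on $\partial B_5$ and $\partial_\nu u=0$ on $\partial D_1\cup\partial D_2$. Then*
$$
\sup_{x\in\Omega_{R_0},\ |x'|=r}|\nabla u(x)|\ge C^{-1}r^{\alpha-1}\qquad\text{whenever } C\sqrt\varepsilon<r<C^{-1}.
$$
*Here $C$ depends only on the data and the $C^3$ norms of $f$ and $g$.*

Up to a rotation, every positive definite $M$ occurs. For small $\tau>0$, take the ellipsoids
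$$
\frac{(x')^TMx'}{2\tau}+\frac{\big(x_n\mp(\tau+\varepsilon/2)\big)^2}{\tau^2}<1.
$$
So the exponent in Theorem 1 is sharp for every $M$, both when $\varepsilon=0$ and as $\varepsilon\downarrow0$.

### Previous results

Bao, Li and Yin [BLY] proved that $|\nabla u|\le C\varepsilon^{-1/2}$. Li and Yang [LY] improved the exponent for $n\ge3$, and Weinkove [W] gave explicit improvements for balls when $n\ge4$. Dong, Li and Yang [DLY1] found the sharp exponent in the umbilical case, where $M$ is a multiple of the identity.

For general $M$ and Hölder $A$, the main theorem of Dong, Li and Yang [DLY2, Theorems 1.1 and 1.3] is the estimate of Theorem 1 with $\|u\|_{L^\infty}$ on the right. They obtain the exponent $\alpha$ when $\varepsilon=0$, and every smaller exponent when $\varepsilon>0$. Li and Zhao [LZ] reached the endpoint for $\varepsilon>0$ when $A=I$. See also the survey [DY].

Both proofs average $u$ across the gap to obtain a degenerate equation in $\mathbb R^{n-1}$. They study that equation by eigenfunction expansion and by Moser iteration based on the Caffarelli–Kohn–Nirenberg inequality. They return to $\nabla u$ by repeated reflection, which in [DLY2] relies on the Li–Nirenberg estimates for layered media [LN] and is followed by a bootstrap on the exponent.

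Two recent papers use the maximum principle instead, both for $A=I$. Ma [Ma] proposes an argument based on barriers for the spherical modes and a separate gradient bound in the style of [W]. Chen [C] reproves the estimate for two equal balls.

The lower bound is proved in [DLY2] for $\varepsilon=0$ and in [LZ] for $\varepsilon>0$, with the conclusion of Theorem 2(a) as a hypothesis. That hypothesis is verified in [DLY2] for $n=3$, and for $n\ge4$ when $M$ is close to a multiple of the identity.

### What is new

The main contribution is the proof of Theorem 1 in Sections 2 and 3. It works directly with the energy of $u$ in the gap. It needs no auxiliary equation, expansion, barrier, reflection or bootstrap, and it uses no earlier estimate for thin domains.

To my knowledge, two statements are also new: the endpoint estimate for $\varepsilon>0$ with variable coefficients, and Theorem 2(a) for arbitrary $M$ when $n\ge4$.

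The ideas behind Section 2 are classical. Piccinini and Spagnolo [PS] obtained sharp Hölder exponents in the plane from a differential inequality for the energy. Our function $\Phi$ is modelled on one factor of the Alt–Caffarelli–Friedman functional [ACF]: for a harmonic function in $\mathbb R^{k+2}$, its analogue is $\int_{B_r}|x|^{-k}|\nabla u|^2$. The observation here is that their computation can be carried out in the gap, in two ranges of scales, with errors that are integrable against $dr/r$.

### The one regularity result we use

Let $U=\{|y'|<1,\ \psi_-(y')<y_n<\psi_+(y')\}$, where $\|\psi_\pm\|_{C^2}\le\Lambda$ and $\psi_+-\psi_-\ge1/\Lambda$. Let $B\ge I/\Lambda$ be a symmetric matrix field with $\|B\|_{C^\gamma}\le\Lambda$. Suppose $V\in H^1(U)$ solves $\operatorname{div}(B\nabla V)=0$ with zero conormal derivative on both graphs. Then $V$ is $C^1$ up to the graphs, and
$$
\sup_{U\cap\{|y'|<1/2\}}|\nabla V|^2\le C(n,\gamma,\Lambda)\int_U|\nabla V|^2. \tag{3}
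$$
This is the standard interior and boundary Schauder estimate (see [L, Chapter 5]), applied to $V$ minus its mean on a domain of unit thickness. In particular, a solution of (1) is $C^1$ up to the graphs wherever $w>0$.

## 2. The energy lemma

For a solution of (1), write
$$
E(z,r)=\int_{\Omega_r(z)}A\nabla u\cdot\nabla u .
$$

**Lemma 3.** *Let $m\ge0$ and $k=n-3+m$. Let $b$ be a positive smooth function on $\mathbb S$, and define $\beta>0$ by $\beta(\beta+k)=\lambda(b)$. Let $0<r_0<r_1\le R-|z|$. Suppose that whenever $x'=z+r\xi$ with $r_0<r<r_1$ and $\xi\in\mathbb S$, we have $w(x')>0$ and*
$$
|A(x)-I|+|\nabla f|+|\nabla g|+\frac wr+\Big|\frac{w}{r^mb(\xi)}-1\Big|
\le\delta(r):=K\Big[\Big(\frac r{r_1}\Big)^\gamma+\Big(\frac{r_0}r\Big)^\gamma\Big] \tag{4}
$$
*at all points $x=(x',x_n)$ of the gap. Then*
$$
E(z,r_0)\le C\Big(\frac{r_0}{r_1}\Big)^{k+2\beta}E(z,r_1),
$$
*where $C$ depends only on $n,m,\gamma,K$ and positive upper and lower bounds for $\lambda(b)$.*

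*Proof.* Write $\lambda=\lambda(b)$ and $E(r)=E(z,r)$. We work on the interval $Lr_0\le r\le r_1/L$, where $\delta\le2KL^{-\gamma}$. The constant $L>1$ will be chosen large, and the constants in (5)–(11) do not depend on it once $\delta\le1$. We may assume $r_1\ge2L^2r_0$, since otherwise the claim follows from $E(r_0)\le E(r_1)$.

**Coordinates.** Give $\Sigma=\mathbb S\times(0,1)$ the measure $d\mu=b(\xi)\,d\xi\,dt$, and parametrize the gap by
$$
x'=z+r\xi,\qquad x_n=-\tfrac\varepsilon2+g(x')+t\,w(x').
$$
Put $v(r,\xi,t)=u(x)$ and $p=(p',p_n)=\nabla u(x)$. By the chain rule and (4),
$$
\begin{aligned}
v_r\,\xi+r^{-1}\nabla_{\mathbb S}v&=p'+p_n\big((1-t)\nabla g+t\nabla f\big)=p'+O(\delta|p|),\\
v_t&=w\,p_n=O(\delta r|p|),\\
dx&=r^{n-2}w\,dr\,d\xi\,dt=(1+O(\delta))\,r^{k+1}\,dr\,d\mu .
\end{aligned} \tag{5}
$$
Let $c(r)$ be the $\mu$-mean of $v(r,\cdot)$, and define three functions of $r$:
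$$
H=\int_\Sigma(v-c)^2\,d\mu,\qquad J=\int_\Sigma(v-c)\,rv_r\,d\mu,\qquad T=r^2\int_\Sigma|p|^2\,d\mu .
$$
Since $v-c$ has mean zero, $rH'=2J$.

**The Poincaré inequality.** Let $\bar v=\int_0^1v\,dt$. The Poincaré inequality on $(0,1)$, together with (2) and Jensen's inequality, gives
$$
H=\int_\Sigma(v-\bar v)^2d\mu+\int_\Sigma(\bar v-c)^2d\mu\le\int_\Sigma v_t^2\,d\mu+\frac1\lambda\int_\Sigma|\nabla_{\mathbb S}v|^2d\mu .
$$
Hence, by (5),
$$
\int_\Sigma r^2v_r^2\,d\mu+\lambda H\le(1+C\delta)\,T. \tag{6}
$$
In particular $H\le CT$.

**Two formulas for the energy.** From (4) and (5),
$$
r^{1-k}E'(r)=T+O(\delta T). \tag{7}
$$
Now fix $r$, and test (1) with $(u-c(r))\,\chi(|x'-z|)$. Here $\chi$ equals $1$ on $[0,r]$ and decreases linearly to $0$ on $[r,r+\eta]$. Letting $\eta\downarrow0$ gives
$$
E(r)=\int_\Sigma(v-c)\;Ap\cdot(\xi,0)\;r^{n-2}w\,d\xi\,dt .
$$
By (4) and (5), $Ap\cdot(\xi,0)=v_r+O(\delta|p|)$. Also $\int_\Sigma|v-c|\,r|p|\,d\mu\le\sqrt{HT}\le CT$. Therefore
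$$
r^{-k}E(r)=J+O(\delta T). \tag{8}
$$

**Monotonicity.** Define
$$
\Phi(r)=r^{-k}E(r)+\frac k2\,H(r)\ \ge0. \tag{9}
$$
By (7) and (8),
$$
r\Phi'=r^{1-k}E'-k\,r^{-k}E+kJ\ge(1-C\delta)\,T. \tag{10}
$$
On the other hand, $2\beta J\le\int_\Sigma r^2v_r^2\,d\mu+\beta^2H$ and $\beta^2+k\beta=\lambda$. So (8) and (6) give
$$
2\beta\Phi\le2\beta J+k\beta H+C\delta T\le\int_\Sigma r^2v_r^2\,d\mu+\lambda H+C\delta T\le(1+C\delta)\,T. \tag{11}
$$
Fix $L$ so large that $C\delta\le1/2$ in (7), (10) and (11). Then
$$
r\Phi'\ge(2\beta-C\delta)\,\Phi .
$$
Since $\int_{r_0}^{r_1}\delta(r)\,dr/r\le2K/\gamma$, integration gives $s^{-2\beta}\Phi(s)\le Cr^{-2\beta}\Phi(r)$ for $Lr_0\le s\le r\le r_1/L$.

Take $s=Lr_0$. By (9), $\Phi(s)\ge s^{-k}E(r_0)$. By (11) and (7), $\Phi(r)\le Cr^{1-k}E'(r)$. Thus
$$
r_0^{-k-2\beta}E(r_0)\le C\,r^{1-k-2\beta}E'(r).
$$
Averaging over $r\in[r_1/(2L),\,r_1/L]$ proves the lemma. ∎

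## 3. Proof of Theorem 1

Normalize so that $\|u\|_{L^2(\Omega_{R_0})}=1$. Testing (1) with $\zeta^2u$, where $\zeta(x')$ is a cutoff equal to $1$ for $|x'|\le R$, gives $E(0,R)\le C$. Note that
$$
C^{-1}(\varepsilon+|x'|^2)\le w(x')\le C(\varepsilon+|x'|^2)\qquad\text{for }|x'|\le R,
$$
and that $(\varepsilon+|x'|^2)^{1/2}$ is a $1$-Lipschitz function of $x'$.

Fix $x_0\in\Omega_{R_0/2}$, and put
$$
z=x_0',\qquad \rho=(\varepsilon+|z|^2)^{1/2}>0,\qquad \rho_*=\min(1,R_0)/8 .
$$
If $\rho\ge\rho_*$, then $w\ge1/C$ for $|x'-z|<\rho_*/2$. In this case (3) gives $|\nabla u(x_0)|\le C$, which suffices. So assume $\rho<\rho_*$.

**From scale $R$ to scale $\rho$.** For $2\rho<r=|x'|<R$ we have $\varepsilon\le\rho^2\le r^2$, and hence
$$
|x|+|\nabla f|+|\nabla g|+\frac wr\le Cr,\qquad w=r^2a(\xi)+O(r^{2+\gamma}+\rho^2).
$$
With centre $0$, $m=2$ and $b=a$, the left side of (4) is therefore at most $C(r^\gamma+\rho^2/r^2)$. So Lemma 3 applies with $r_0=2\rho$ and $r_1=R$. Here $k=n-1$ and $\beta=\alpha$, and by (2) the data bound $\lambda(a)$ above and below. We obtain
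$$
E(0,2\rho)\le C\rho^{\,n-1+2\alpha}. \tag{12}
$$

**From scale $\rho$ to scale $\rho^2$.** On $\Omega_{\rho/2}(z)$, with $r=|x'-z|$, we have
$$
|x|+|\nabla f|+|\nabla g|\le C\rho,\qquad C^{-1}\rho^2\le w\le C\rho^2,\qquad |w-w(z)|\le C\rho r .
$$
With centre $z$, $m=0$ and $b\equiv w(z)$, the left side of (4) is therefore at most $C(\rho^\gamma+\rho^2/r+r/\rho)$. For $\rho^2<r<\rho/2$ we have $\rho\le\rho^2/r\le1$. So Lemma 3 applies with $r_0=\rho^2$ and $r_1=\rho/2$. Now $k=n-3$ and $\lambda(b)=n-2$, so $\beta=1$. Since $\Omega_{\rho/2}(z)\subset\Omega_{2\rho}$, (12) gives
$$
E(z,\rho^2)\le C\rho^{\,n-1}E(z,\rho/2)\le C\rho^{\,2n-2+2\alpha}.
$$

**At scale $\rho^2$.** The dilation $y=(x-x_0)/\rho^2$ maps $\Omega_{\rho^2}(z)$ to a domain of the kind in (3), with $\Lambda\le C$. Hence
$$
|\nabla u(x_0)|^2\le C\rho^{-2n}E(z,\rho^2)\le C\rho^{2\alpha-2}.
$$
This proves Theorem 1. ∎

## 4. Proof of Theorem 2

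### Part (a)

All integrals and derivatives in this part are on $\mathbb S$.

First, $\lambda_1\le n-2$, as observed in [DLY2, Lemma 5.1]. To see this, apply (2) to the coordinate functions $\xi_i$, which have zero $a$-mean. Then sum over $i$, using $\sum\xi_i^2=1$ and $\sum|\nabla\xi_i|^2=n-2$. In particular $\alpha<1$.

Let $h=\sqrt a$. The function $r\xi\mapsto rh(\xi)$ is a norm on $\mathbb R^{n-1}$, so it is convex and hence subharmonic. In polar coordinates this says $-\Delta h\le(n-2)h$. For every smooth $\phi$, integration by parts now gives
$$
\int|\nabla(h\phi)|^2=\int a|\nabla\phi|^2-\int\phi^2\,h\Delta h\le\int a|\nabla\phi|^2+(n-2)\int a\phi^2. \tag{13}
$$

Let $Y$ be a $\lambda_1$-eigenfunction, and suppose that $Y(-\xi)=Y(\xi)$. Choose a constant $c$ so that $\phi=Y-c$ satisfies $\int h\phi=0$. Since $\int aY=0$,
$$
\int a|\nabla\phi|^2=\lambda_1\int aY^2\le(n-2)\int a\phi^2 .
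$$
The function $h\phi$ is even and has mean zero, so it is orthogonal to the spherical harmonics of degrees $0$ and $1$. The next eigenvalue of $-\Delta$ is $2(n-1)$. Hence (13) gives
$$
2(n-1)\int a\phi^2\le\int|\nabla(h\phi)|^2\le2(n-2)\int a\phi^2 .
$$
This is impossible, because $Y$ is not constant.

So $Y$ is not even, and therefore it is not invariant under some reflection $\xi_j\mapsto-\xi_j$. That reflection preserves $a$. The difference between $Y$ and its reflection is the required eigenfunction. ∎

### Part (b)

As in [DLY2, Section 6], we compare $u$ with $x_j$ and project onto an odd eigenfunction.

Let $Y$ be a $\lambda_1$-eigenfunction that is odd in $\xi_j$, with $\int_{\mathbb S}aY^2=1$. The Lipschitz function $\operatorname{sgn}(\xi_j)|Y|$ has zero $a$-mean and the same Rayleigh quotient, so it is also an eigenfunction. We may thus assume $\xi_jY\ge0$. Put $c_0=\int_{\mathbb S}a|\xi_jY|>0$. Since $Y$ is normalized in $L^2$ and bounded in $H^1$, Rellich's theorem gives a positive lower bound for $c_0$ that depends only on the data.

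**Comparison with $x_j$.** By uniqueness, $u$ is odd in $x_j$. Let $\psi=(x_j-u)^+$ on $\widetilde\Omega^+=\widetilde\Omega\cap\{x_j>0\}$, and let $\psi=0$ elsewhere. Then $\psi\in H^1(\widetilde\Omega)$ vanishes on $\partial B_5$, so it is an admissible test function, and
$$
\int_{\widetilde\Omega}|\nabla\psi|^2=\int_{\widetilde\Omega}\nabla(x_j-u)\cdot\nabla\psi=\int_{\widetilde\Omega^+}\partial_j\psi\le0 .
$$
For the last inequality, integrate along lines parallel to $e_j$. By convexity and symmetry, such a line meets $\widetilde\Omega^+$, if at all, in an interval whose right endpoint lies on $\partial B_5$. It follows that $\psi=0$, that is, $u\ge x_j$ where $x_j>0$.

Use the coordinates of Section 2 with $z=0$, $m=2$, $b=a$ and $k=n-1$. For $\sqrt\varepsilon<r<R_0/2$, define
$$
P(r)=\int_\Sigma vY\,d\mu,\qquad Q(r)=r^{-k}\int_\Sigma Y\,(p'\cdot\xi)\,r^{n-2}w\,d\xi\,dt,\qquad N(r)=r^{1-\alpha}\sup_\Sigma|p| .
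$$
The comparison gives $P(r)\ge c_0r$, and Theorem 1 gives $N\le C$. We must bound $N$ from below.

**An almost conserved quantity.** Since $f,g\in C^3$, formulas (5) hold with $\delta=r+\varepsilon/r^2$. The equation for $Y$ gives
$$
\lambda_1P=\int_\Sigma\nabla_{\mathbb S}v\cdot\nabla_{\mathbb S}Y\,d\mu .
$$
In particular $|P|+|Q|\le Cr^\alpha N$. Testing (1) with $\chi(r)Y(\xi)$, where $\chi\in C_c^\infty((\sqrt\varepsilon,R_0/2))$, gives
$$
(r^kQ)'=\int_\Sigma r^{-1}\,p'\cdot\nabla_{\mathbb S}Y\;r^{n-2}w\,d\xi\,dt .
$$
By (5) and the bound $N\le C$, we conclude that
$$
rP'=Q+O(\delta r^\alpha),\qquad rQ'=\lambda_1P-kQ+O(\delta r^\alpha).
$$
Set $\Psi=r^{-\alpha}\big(Q+(\alpha+k)P\big)$, so that $|\Psi|\le CN$. Since $\alpha(\alpha+k)=\lambda_1$,
$$
r\Psi'=O(\delta),\qquad (r^{\alpha+k}P)'=r^{2\alpha+k-1}\big(\Psi+O(\delta)\big). \tag{14}
$$

Let $\sqrt\varepsilon<r<s<R_0/2$. The first identity in (14) shows that
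$$
|\Psi|+\delta\le C\big(N(r)+s+\varepsilon/r^2\big)\quad\text{throughout }[r,s].
$$
Integrate the second identity over $[r,s]$ and divide by $s^{2\alpha+k}$. Using $|P(r)|\le Cr^\alpha N(r)$, we get
$$
c_0\,s^{1-\alpha}\le s^{-\alpha}P(s)\le C_1\big(N(r)+s+\varepsilon/r^2\big).
$$
Since $\alpha>0$, we can fix $s$ so small that $C_1s\le c_0s^{1-\alpha}/3$. Then $N(r)\ge c_0s^{1-\alpha}/(3C_1)$ for all $r\in(\sqrt\varepsilon,s)$ with $C_1\varepsilon/r^2\le c_0s^{1-\alpha}/3$. This is the assertion. ∎
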